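\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\SU}[1]{\mathrm{SU}(#1)}
\newcommand{\U}[1]{\mathrm{U}(#1)}
\newcommand{\sz}{S^1/Z_2}
\newcommand{\gsm}{G_{\rm SM}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{\bf Exact proton stability in 5D $\SU6$ GUT with orbifold $\sz$ breaking from a residual $Z_3$ of the unified group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Proton decay in the 5-dimensional $\SU6$ GUT on $\sz$ is studied beyond perturbation theory. An anomaly-free model is constructed in which baryon number is a generator of $\SU6$ and a $Z_3$ subgroup remains unbroken. Its bulk fermions give exactly three families, and the rule $\Delta B=0 \bmod 3$ is exact, so the proton is stable. Allowing arbitrary fermion representations, it is then shown that a subgroup of $\SU6$ can protect the proton for at most two pairs of orbifold parities and two charge assignments. In each case a congruence modulo 27 prevents the brane anomaly from being cancelled by fermions and a Chern--Simons term alone. The model cancels it with a Wess--Zumino term on $S^5/Z_3$, which requires the number of families to be a multiple of three.
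\end{abstract}

\noindent{\it Keywords}: proton decay, $\SU6$, GUT, discrete gauge symmetry, anomaly, extra dimension

\section{Introduction}
\label{sec:intro}

The Standard Model (SM), with gauge group $\gsm=\SU3_C\otimes\SU2_L\otimes\U1_Y$, conserves baryon number $B$ only by accident. Once $\gsm$ is placed in a simple group, as in a grand unified theory (GUT) \cite{gg}, the proton usually decays. An extra dimension can change this, because orbifold parities allow the members of one family to come from different unified multiplets \cite{kawamura}.

The group $\SU6$ has often been used in this way \cite{hns,bn}. Hartanto, Zen, Kosasih and Handoko \cite{hzkh} argued that the parities which break it to $\SU3\otimes\SU3\otimes\U1$ remove the tree-level leptoquark couplings. Lim and Maru \cite{lm} reached a similar tree-level conclusion for other parities. Later $\SU6$ models conserve $B$ to all orders of perturbation theory \cite{abbg,cacciapaglia}. As in Ref.~\cite{lsw}, the symmetry responsible is global and lies outside the gauge group, so it is not protected against gravity. The recent 6D $\SU9$ model of Ref.~\cite{kky} has an anomalous gauged $\U1_B$, and the protection obtained there is also perturbative.

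Exact stability follows from an unbroken discrete gauge symmetry \cite{kw}. Suitable symmetries of the low-energy theory, such as baryon triality and proton hexality, are well known \cite{ir,bgw,dlt,koren}. Gauge protection has been achieved in product groups, by treating baryon number as a fourth color \cite{frt,fo} or by unifying color with flavor \cite{dk,kms}. For a simple group, the closest work is that of F\"orste, Nilles, Ramos-S\'anchez and Vaudrevange \cite{fnrv}, who embedded proton hexality in a 6D $\mathrm{SO}(12)$ orbifold with families in $32+32'$. The anomaly cancellation of that example is not carried through, and the string models with gauged hexality found there contain exotic fermions that are chiral under the discrete group.

This paper obtains exact stability from a subgroup of $\SU6$ itself, with no global symmetry imposed, with the anomalies cancelled at both branes and with no light exotic states. To our knowledge this has not been done before for a simple unified group. The paper also determines which parities and charges can do this, and shows that an anomaly obstructs every weakly coupled attempt that uses only $\SU6$ gauge fields, fermions and ordinary Higgs fields.

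Section~\ref{sec:su6} fixes the notation. Sections~\ref{sec:sb1} and \ref{sec:sb2} construct the model in two steps of symmetry breaking. Section~\ref{sec:pd} derives the selection rule and then treats general parities and particle contents. A summary closes the paper.

\section{5-dimensional $\SU6$}
\label{sec:su6}

The fifth coordinate runs between two branes at $y_0=0$ and $y_1=\pi R$. The gauge field obeys
\begin{equation}
A_\mu(y_i-y)=Z^{(i)}A_\mu(y_i+y)Z^{(i)},\qquad A_y(y_i-y)=-Z^{(i)}A_y(y_i+y)Z^{(i)},
\end{equation}
and $G_i$ denotes the subgroup of $\SU6$ that commutes with $Z^{(i)}$. In the sextet, $r,s=1,2,3$ are color indices and $\alpha=4,5$ is a weak index. Throughout, hypercharge has its Georgi--Glashow form,
\begin{equation}
Y=\diag(-\tfrac13,-\tfrac13,-\tfrac13,\tfrac12,\tfrac12,0).
\end{equation}
A Wilson line can be absorbed in the parities, and an outer parity leaves a group of rank 3, which cannot contain $\gsm$. If $\gsm$ is unbroken, each $Z^{(i)}$ is therefore, up to a phase, one of
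\begin{equation}
\begin{array}{ll}
P_6=\diag(+,+,+,+,+,+), &\quad G_i=\SU6,\\
P_5=\diag(-,-,-,-,-,+), &\quad G_i=\SU5\otimes\U1,\\
P_4=\diag(+,+,+,-,-,+), &\quad G_i=\SU4\otimes\SU2\otimes\U1,\\
P_3=\diag(+,+,+,-,-,-), &\quad G_i=\SU3_C\otimes\SU3_H\otimes\U1 .
\end{array}
\end{equation}
Ref.~\cite{hzkh} takes $Z^{(0)}=Z^{(1)}=P_3$.

All bulk fermions can be collected in one left-handed Weyl field $\psi(x,y)$. It lies in a representation $\R$ with an invariant antisymmetric form $\Omega$, and its $y$-derivative term is $\frac12\Omega(\psi,D_y\psi)+{\rm h.c.}$ A Dirac fermion contributes a representation and its conjugate to $\R$. A symplectic Majorana fermion contributes a single pseudoreal representation. Each parity must reverse the sign of $\Omega$. Hence the even and odd parts $\R_i^\pm$ at $y_i$ are conjugate representations of $G_i$. There may also be left-handed brane fermions, in any representations $W_i$ of $G_i$.

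A representation will be identified with its character on the matrices $\diag(z_1,\dots,z_6)$ with $z_1\cdots z_6=1$. A bar means $z_j\to1/z_j$. To each brane we attach the function
\begin{equation}
f_i=\tfrac12\,(\R_i^+-\R_i^-)+W_i-\overline W_i .
\label{eq:f}
\end{equation}
It is invariant under the permutations of the $z_j$ that preserve $Z^{(i)}$, and it has two further properties.

First, it counts chiral fermions. The bulk zero modes are $\R_0^+\cap\R_1^+$, and their conjugates are $\R_0^-\cap\R_1^-$. Counting dimensions in each weight space shows that the difference of these two characters is $\R_0^++\R_1^+-\R$. So the representation $\mathcal L$ of all massless left-handed fermions satisfies
\begin{equation}
\mathcal L-\overline{\mathcal L}=f_0+f_1 .
\label{eq:index}
\end{equation}
Mass terms remove only self-conjugate sets of fields. After spontaneous breaking, Eq.~(\ref{eq:index}) therefore still holds on the unbroken group.

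Second, it gives the anomalies. A bulk fermion contributes at $y_i$ one half of the 4D anomaly of its even components, and a brane fermion contributes its full anomaly \cite{acg,gq}. Put $z_j=e^{t_j}$. The gauge anomaly polynomial at $y_i$ is then
\begin{equation}
I_i=\tfrac12\,\big(\mbox{part of $f_i$ cubic in the $t_j$}\big),
\label{eq:anom}
\end{equation}
and the mixed gravitational anomaly is proportional to the linear part. A bulk Chern--Simons term shifts $I_0$ and $I_1$ by opposite multiples of $\sum_jt_j^3$.

\section{Symmetry breaking : $\SU6\to\gsm\otimes\U1_B$}
\label{sec:sb1}

The model has
\begin{equation}
Z^{(0)}=P_5,\qquad Z^{(1)}=P_3 ,
\end{equation}
so that $G_0\cap G_1=\mathrm S(\U3\times\U2\times\U1)$. The additional $\U1$ may be taken along
\begin{equation}
B=\diag(-\tfrac16,-\tfrac16,-\tfrac16,0,0,\tfrac12).
\label{eq:B}
\end{equation}
Each of the three families is one copy of the exterior algebra of the sextet,
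\begin{equation}
\Lambda\mathbb C^6=1+6+15+20+\overline{15}+\overline6+1 .
\label{eq:ext}
\end{equation}
This amounts to Dirac fermions in $1$, $6$ and $15$ and a symplectic Majorana fermion in $20$. It is also the $\SU6$ content of the $32+32'$ used in Ref.~\cite{fnrv}. The parities act on every index by $P_5$ and $P_3$, with no further signs. The form $\Omega$ pairs complementary sets of indices through the $\epsilon$ tensor. Since $\det P_5=\det P_3=-1$, both parities reverse $\Omega$, as required.

A component has a zero mode when it carries an even number of the indices $1,\dots,5$ and an even number of the indices $4,5,6$. The sixteen such components are listed in Table~\ref{tab:zero}. (The zero modes of the $6$ and $15$ for these parities also appear in Ref.~\cite{cacciapaglia}.) They form exactly one family with a right-handed neutrino. The last column shows that the $\SU6$ generator (\ref{eq:B}) equals baryon number on all of them. Baryon number thus appears as a fourth color, in the sense of Ref.~\cite{frt}.

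\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\hline
field & indices & $\SU6$ & $\SU5_X$ & $Y$ & $B$\\
\hline
$\nu^c$ & none & $1$ & $1_0$ & $0$ & $0$\\
$u^c$ & $rs$ & $15$ & $10_2$ & $-2/3$ & $-1/3$\\
$e^c$ & $45$ & $15$ & $10_2$ & $1$ & $0$\\
$q$ & $r\alpha6$ & $20$ & $10_{-3}$ & $1/6$ & $1/3$\\
$d^c$ & $rs45$ & $\overline{15}$ & $\overline5_4$ & $1/3$ & $-1/3$\\
$L$ & $123\alpha6$ & $\overline6$ & $\overline5_{-1}$ & $-1/2$ & $0$\\
\hline
\end{tabular}
\caption{Zero modes of one family. Here $X=\diag(1,1,1,1,1,-5)$.}
\label{tab:zero}
\end{table}

The Higgs field is a bulk sextet with parities $-P_5$ and $-P_3$. Its only zero mode is the doublet $H$, which lies in $5_1$ and has $B=0$. The brane at $y=0$ admits the couplings
\begin{equation}
Y_u\,10_{-3}10_2\,5_1+Y_d\,10_{-3}\overline5_4\,5_1^\dagger+Y_e\,10_2\overline5_{-1}5_1^\dagger+Y_\nu\,\overline5_{-1}1_0\,5_1+M\,1_01_0+{\rm h.c.}
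\label{eq:yuk}
\end{equation}
On the zero modes these are the SM Yukawa couplings and the seesaw terms. The five matrices are independent, so any masses and mixings can be reproduced.

Because $\R_i^+-\R_i^-$ is a trace over exterior algebras, the functions (\ref{eq:f}) factorize:
\begin{equation}
f_0=\tfrac32\,(1+z_6)\prod_{j=1}^5(1-z_j),\qquad
f_1=\tfrac32\prod_{j=1}^3(1+z_j)\prod_{j=4}^6(1-z_j).
\end{equation}
The first begins at fifth order in the $t_j$, and the second begins with $-12\,t_4t_5t_6$. There is no mixed gravitational anomaly, and
\begin{equation}
I_0=0,\qquad I_1=-6\,t_4t_5t_6 .
\label{eq:I}
\end{equation}
The polynomial $I_1$ vanishes on $\gsm$, where $t_6=0$. It is the usual anomaly of baryon number, located entirely on the brane at $y=\pi R$. It will be cancelled by the fields that break $\U1_B$.

\section{Symmetry breaking : $\U1_B\to Z_3$}
\label{sec:sb2}

Let $E$ be the $\SU3_H$ triplet spanned by the basis vectors $e_4,e_5,e_6$. Two scalars are introduced. One is a bulk field $\Sigma^{ijk}$ in the symmetric $56$, on whose indices the parities act by $P_5$ and $-P_3$. The other is a nonlinear field on the brane at $y=\pi R$. It is a unit vector $n\in E$, identified with $e^{2\pi i/3}n$, so it takes values in $S^5/Z_3$. With $\rho^i{}_j=\Sigma^{ikl}\Sigma^*_{jkl}$ and positive couplings $a_1,a_2,a_3$, the energy density is
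\begin{equation}
\int_0^{\pi R}\!dy\,\Big[|D_y\Sigma|^2+a_1\big(|\Sigma|^2-v^2\big)^2+a_2\big(|\Sigma|^4-{\rm tr}\rho^2\big)\Big]+a_3\big|\Sigma(\pi R)-v\,n^{\otimes3}\big|^2 .
\label{eq:energy}
\end{equation}
This is a sum of squares, because $|\Sigma|^4-{\rm tr}\rho^2$ is twice the sum of the squared moduli of the $2\times2$ minors of $\Sigma$, viewed as a $6\times36$ matrix.

The zeros of (\ref{eq:energy}) are found as follows. The minors vanish only if $\Sigma$ is a cube, so $\Sigma=v\,u(y)^{\otimes3}$ with $|u|=1$. The parity at $y=0$ requires $P_5u(0)=\zeta u(0)$ with $\zeta^3=1$. Since $P_5$ has eigenvalues $\pm1$, this gives $u(0)\propto e_6$. In the same way $u(\pi R)\in E$. The groups $G_0$ and $G_1$ act transitively on these two sets of unit vectors, and the stabilizer $\SU5$ of $e_6$ is connected. An allowed gauge transformation therefore sets $u(y)=e_6$ everywhere. The last term then fixes $n=e_6$, and $D_y\Sigma=0$ puts $A_y$ in the algebra of $\SU5$. Such an $A_y$ can be gauged away because $G_0\supset\SU5$. Hence the vacuum is unique up to gauge transformations:
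\begin{equation}
\Sigma=v\,e_6^{\otimes3},\qquad n=e_6,\qquad A_y=0 .
\label{eq:vac}
\end{equation}

The linearized minors force $\delta\Sigma^{ijk}=\delta\Sigma^{ij6}=0$ for $i,j,k\le5$. So the same steps apply to small fluctuations, and the Hessian of (\ref{eq:energy}) vanishes only along gauge directions. In particular the color-triplet zero mode of $A_y$ and the doublet in $n$ are massive at tree level. A nondegenerate minimum keeps its symmetry under small corrections, and we work at couplings for which loops and higher operators are such corrections. The mass of $H$ is tuned to the weak scale, as in the SM.

The stabilizer of (\ref{eq:vac}) consists of the elements of $G_0\cap G_1$ with $z_6^3=1$. It is $\gsm\otimes Z_3$, and it is generated by $\gsm$ together with
\begin{equation}
g=e^{4\pi iB/3}=\diag\big(e^{-2\pi i/9},e^{-2\pi i/9},e^{-2\pi i/9},1,1,e^{2\pi i/3}\big)\in\SU6 .
\label{eq:g}
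\end{equation}

It remains to cancel $I_1$. Write $c_1,c_2,c_3$ for the elementary symmetric functions of $t_4,t_5,t_6$, so that $I_1=-6c_3$. The class $c_3$ is the Euler class of $E$. It is therefore the anomaly of a gauged Wess--Zumino term \cite{wz} built on the unit volume form of $S^5$. The quotient $S^5/Z_3$ has volume $1/3$, so the level of this term must be a multiple of three. Each family contributes $-2c_3$. The cancellation thus requires the number of families to be a multiple of three, and three families need level six.

That the level-six term exists can be verified by generating it from ordinary fields. Introduce on this brane an auxiliary $\U1'$ with character $\ell=e^{\tau}$, under which no bulk field is charged. Take scalars $\phi\sim E\ell^{-1}$ and $\xi\sim\ell^3$, each with a potential that fixes a nonzero modulus. Their vacuum manifold modulo $\U1'$ is $S^5/Z_3$, with $n^{\otimes3}\propto\phi^{\otimes3}\xi$. Take color-singlet brane fermions with character
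\begin{equation}
V=6\prod_{j=4}^6\Big(\frac{z_j}{\ell}-1\Big)+2\,(\ell^3-1)\,U,\qquad
U=\Lambda^2E-E-E\ell+1+\ell+\ell^2 .
\label{eq:V}
\end{equation}
On expanding each of the two products, terms with a plus sign are left-handed fermions and terms with a minus sign are right-handed ones. One has identically
\begin{equation}
U=\sum_{4\le i<j\le6}(z_i-1)(z_j-1)-(\ell-1)\sum_{j=4}^6(z_j-1)+(\ell-1)^2 .
\end{equation}
So $V$ has no terms below third order, and its anomaly polynomial is
\begin{equation}
6\,(c_3-\tau c_2+\tau^2c_1-\tau^3)+6\tau\,(c_2-\tau c_1+\tau^2)=6c_3 .
\end{equation}
This cancels $I_1$, and every anomaly involving $\U1'$ vanishes.

All these fermions are heavy. The first product in (\ref{eq:V}) is six copies of the odd minus the even exterior powers of $E\ell^{-1}$. The Yukawa coupling given by $\phi\wedge$ plus its adjoint maps even powers to odd ones and squares to $|\phi|^2$, so it has no kernel. The fermions in the second product come in pairs of opposite chirality that differ by $\ell^3$, and they get masses from $\xi$. Below these masses, which are free parameters, the only gauge group is $\SU6$ with its boundary conditions. What remains of the brane sector is the field $n$ with the level-six Wess--Zumino term \cite{df}. In the completed theory the unbroken symmetry is $g$ accompanied by $\ell=z_6$.

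Finally we check global anomalies. In five dimensions an odd number of $\SU3$ Dirac triplets has a sign anomaly, associated with $\pi_5(\SU3)=\pi_5(\SU6)=\mathbb Z$. Under color, (\ref{eq:ext}) is $8\times(1+3+\overline3+1)$, which is eight Dirac triplets, so this anomaly is absent. On the branes, global anomalies are governed by the spin bordism group $\Omega_5^{\rm Spin}$ of the classifying space \cite{gm}. For $G_0=\U5$ and for $G_1\times\U1'$ the cohomology is a polynomial ring in Chern classes. The only possible contribution in the Atiyah--Hirzebruch sequence is then dual to the kernel of $Sq^2$ in degree four, modulo squares. It vanishes, since $Sq^2c_2=c_1c_2+c_3$ for each nonabelian factor and $Sq^2(c_1\tau)=c_1^2\tau+c_1\tau^2$.

\section{Proton decay}
\label{sec:pd}

\subsection{The selection rule}

The transformation $g$ is an unbroken, anomaly-free gauge symmetry. It also leaves $\langle H\rangle$ and the quark condensates invariant, since they have $B=0$. A state of SM particles with baryon number $B$ acquires the phase $e^{4\pi iB/3}$. Every process among SM particles therefore obeys
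\begin{equation}
\Delta B=0 \bmod 3 .
\label{eq:rule}
\end{equation}
All particles lighter than the proton are neutral under $g$, so {\it the proton is exactly stable}. Neutron--antineutron oscillation and dinucleon decay into nonbaryonic states are forbidden as well.

The rule holds for Kaluza--Klein exchange at any loop order, for bulk and brane operators of any dimension and for instantons. As a discrete gauge symmetry it is also respected by gravity \cite{kw}. It cannot be strengthened, since electroweak instantons have $\Delta B=3$. The usual $X,Y$ bosons are present, with mass near $1/2R$, but they carry the definite charge $B=\mp1/6$. Proton decay places no bound on $R$.

\subsection{Which charges can protect the proton}

Now let the parities, the representations $\R$ and $W_i$, and the scalar sector be arbitrary. Wess--Zumino terms are allowed. Let $\Gamma\subset\SU6$ be the group left unbroken above the weak scale. We assume that
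\begin{itemize}
\item[(a)] the identity component of $\Gamma$ is $\gsm$;
\item[(b)] the light fields are three families, one Higgs doublet and possibly SM singlets, with the usual Yukawa couplings and the observed masses and mixings;
\item[(c)] the electroweak instanton vertex is invariant under $\Gamma$, as it must be when $\Gamma$ is anomaly free on the light fermions.
\end{itemize}
We say that $\Gamma$ protects the proton if it forbids every operator with $\Delta B=1$ made of SM fields. The argument below counts chiral representations, in the spirit of the 4D no-go theorems of Ref.~\cite{frv}.

By (a), $\Gamma$ lies in the normalizer $\mathrm S(\U3\times\U2\times\U1)$ of $\gsm$. It is thus the subgroup $\gsm\otimes Z_N$ defined by $z_6^N=1$, for some $N$. The $Z_N$ acts diagonally in each mass basis, so by (b) the quark and lepton mixings force it to act equally on the three families. One family then has the character
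\begin{align}
\mathcal F={}&z_6^{k_q}(z_1+z_2+z_3)(z_4+z_5)+z_6^{k_u}(z_1z_2+z_1z_3+z_2z_3)+z_6^{k_e}z_4z_5\nonumber\\
&+z_6^{k_d}(z_1^{-1}+z_2^{-1}+z_3^{-1})+z_6^{k_L}(z_4^{-1}+z_5^{-1}),
\end{align}
and $H$ has the character $z_6^{k_H}(z_4+z_5)$. The exponents are defined modulo $N$. The Yukawa couplings require
\begin{equation}
k_H=1-k_q-k_u,\qquad k_d=k_H-k_q,\qquad k_L=k_H-k_e .
\label{eq:kyuk}
\end{equation}
The operators $qqqL$ and $(LH)^2$ transform as $z_6^\kappa$ and $z_6^{\kappa'}$, where
\begin{equation}
\kappa=2k_q-k_u-k_e,\qquad \kappa'=2\,(2-2k_q-2k_u-k_e).
\end{equation}
Assumption (c) reads $3\kappa=0\bmod N$. Hence $\kappa\neq0$ requires $N$ to be a multiple of three.

On $z_6^N=1$, Eq.~(\ref{eq:index}) becomes
\begin{equation}
3\,(\mathcal F-\overline{\mathcal F})+h(z_6)=f_0+f_1 ,
\label{eq:master}
\end{equation}
where $h$ comes from the singlets and drops out of every step below. Eliminate $z_4=(z_1z_2p)^{-1}$, with $p=z_3z_5z_6$, and expand $\mathcal F-\overline{\mathcal F}$ in $z_1$ and $z_2$. The coefficients of $z_1$ and of $(z_1z_2)^{-1}$ are
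\begin{align}
C_1&=z_5z_6^{k_q}+z_3z_6^{k_u}-p\,z_6^{-k_q}-z_6^{-k_d},\label{eq:C1}\\
C_2&=p^{-1}\big(z_3z_6^{k_q}+z_5z_6^{k_e}-z_6^{-k_L}\big)-z_6^{-k_u}.
\end{align}

Let $z_3,z_5,z_6$ all be $N$th roots of unity, and antisymmetrize (\ref{eq:master}) in these three variables. Each of the four parities is preserved by at least one transposition of the indices $3,5,6$. The right-hand side therefore gives zero. Denote by $\Delta_k$ the antisymmetrization of $z_5z_6^k$. That of $z_3z_6^k$ is $-\Delta_k$, and functions of $p$ and $z_6$ alone give zero. From $C_1$ and $C_2$ we obtain
\begin{equation}
\Delta_{k_q}=\Delta_{k_u}=\Delta_{k_e}.
\end{equation}
Now $\Delta_0=\Delta_1=0$. For $k=2,\dots,N-1$, $\Delta_k$ is a signed sum of six distinct characters of $Z_N^3$, whose exponents are the permutations of $(0,1,k)$. These $\Delta_k$ are linearly independent. So either $k_q=k_u=k_e$, which gives $\kappa=0$, or all three exponents lie in $\{0,1\}$. The cases with $\kappa\ne0$ are
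\begin{equation}
\begin{array}{c|cccccc}
(k_q,k_u,k_e)&(1,0,0)&(0,1,0)&(1,0,1)&(1,1,0)&(0,0,1)&(0,1,1)\\ \hline
\kappa&2&-1&1&1&-1&-2\\
\kappa'&0&0&-2&-4&2&-2\\
N&3,6&3&3&3&3&3,6
\end{array}
\label{eq:cases}
\end{equation}
where the last row follows from (c). In the last four cases $\kappa'=\pm\kappa\bmod N$. The product of $qqqL$ with $(LH)^2$ or its conjugate is then invariant, and the proton is not protected. In the first two cases, Eq.~(\ref{eq:kyuk}) shows that baryon number is represented by the matrix (\ref{eq:B}) and by $\diag(\frac13,\frac13,\frac13,0,0,-1)$, respectively.

Hence {\it $\Gamma$ protects the proton only if $(k_q,k_u,k_e)=(1,0,0)$ with $N=3$ or $6$, or $(k_q,k_u,k_e)=(0,1,0)$ with $N=3$. In both cases $Z_N$ is a subgroup of baryon number, embedded along the $\SU6$ generator $\diag(1,1,1,0,0,-3)$.}

Both cases have $k_H=0$, whereas the doublet in the adjoint has $k_H=-1$. The Higgs field can therefore not be a component of $A_y$. Under (a)--(c), no gauge-Higgs unified $\SU6$ model on $\sz$ protects the proton by a subgroup of $\SU6$.

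\subsection{Which parities can protect the proton}

Suppose first that the parities are $(P_3,P_3)$ or $(P_6,P_3)$, and that $N\ge2$. Then $f_0+f_1$ is symmetric under $z_5\leftrightarrow z_6$. When both variables are $N$th roots of unity, $C_1$ must be symmetric too, for arbitrary $z_3$. Its parts of order $z_3^0$ and $z_3^1$ are
\begin{equation}
z_5z_6^{k_q}-z_6^{-k_d}\qquad\mbox{and}\qquad z_6^{k_u}-z_5z_6^{1-k_q}.
\end{equation}
A difference of two distinct characters is symmetric only if each of them is. The first expression then requires $k_q=1$, and the second requires $k_q=0$. This is impossible, so $N=1$.

In particular, {\it for the parities of Ref.~\cite{hzkh} no part of $\SU6$ beyond $\gsm$ can remain unbroken}. The vanishing of the leptoquark gauge fields on the branes is not a conservation law. Their $y$-derivatives can couple there \cite{hmr}, and $qqqL$ is allowed by the unbroken gauge group.

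For the remaining parities, take any of the six cases (\ref{eq:cases}) and restrict all characters to the torus
\begin{equation}
z_1=z_4^{-1},\qquad z_2=z_5^{-1},\qquad z_3=z_6^{-1}.
\label{eq:torus}
\end{equation}
On it, the inversion $\sigma_j:z_j\to z_j^{-1}$ is the transposition of the indices $j-3$ and $j$, for $j=4,5,6$. Define
\begin{equation}
\mathcal O=(1-\sigma_4)(1-\sigma_5)(1-\sigma_6),\qquad S=\prod_{j=4}^6(z_j-z_j^{-1}).
\end{equation}
The parity $P_5$ is preserved by $\sigma_4$, $P_4$ by $\sigma_6$, and $P_6$ by both. So $\mathcal Of_i=0$ unless $Z^{(i)}=P_3$.

In $\mathcal F$, only the terms that depend on both $z_4$ and $z_5$ survive $\mathcal O$. They are
\begin{equation}
z_6^{k_q}\Big(\frac{z_4}{z_5}+\frac{z_5}{z_4}\Big)+\frac{z_6^{k_u}}{z_4z_5}+z_6^{k_e}z_4z_5 .
\end{equation}
With exponents in $\{0,1\}$ this gives $\mathcal O\mathcal F=-\kappa S$, where $\kappa$ is the integer listed in (\ref{eq:cases}). Conjugation acts as $\sigma_4\sigma_5\sigma_6$, so $\mathcal O\overline{\mathcal F}=\kappa S$. Eq.~(\ref{eq:master}) now yields
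\begin{equation}
\mathcal O(f_0+f_1)=-6\kappa\,S\qquad\mbox{for } z_6^N=1 .
\label{eq:Of}
\end{equation}
The right-hand side is nonzero for $N\ge3$, so one of the parities must be $P_3$. Together with the first step, this shows that {\it $\kappa\neq0$, and hence protection of the proton, is possible only for the pairs $(P_5,P_3)$ and $(P_4,P_3)$.}

\subsection{Why a Wess--Zumino term is needed}

Keep $\kappa\ne0$, and let $y_1$ be the $P_3$ brane. We have $f_1=\frac12(V_1-\overline V_1)$ with $V_1=\R_1^++2W_1$. Thus $\mathcal Of_1=\mathcal OV_1$ is a Laurent polynomial with integer coefficients. It is symmetric in $z_4,z_5,z_6$, because $G_1$ contains the simultaneous permutations of $(1,2,3)$ and $(4,5,6)$. By (\ref{eq:Of}), $\mathcal Of_1+6\kappa S$ is divisible by $z_6^N-1$. Symmetry then gives
\begin{equation}
\mathcal Of_1+6\kappa S=(z_4^N-1)(z_5^N-1)(z_6^N-1)\,Q ,
\end{equation}
where $Q$ also has integer coefficients.

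Let $\lambda$ be the coefficient of $t_4t_5t_6$ in the anomaly $I_1$ on the torus (\ref{eq:torus}). By (\ref{eq:anom}), the coefficient of $t_4t_5t_6$ in $\mathcal Of_1$ is $16\lambda$. In $S$ it is $8$, and on the right-hand side it is $N^3Q(1,1,1)$. Since $N$ is a multiple of three,
\begin{equation}
16\,\lambda=-48\,\kappa \bmod 27 .
\label{eq:27}
\end{equation}
For $\kappa=\pm1,\pm2$, the number $48\kappa$ is not divisible by 27, so $\lambda\ne0$. A Chern--Simons term does not change $\lambda$, because $\sum_jt_j^3$ vanishes on (\ref{eq:torus}).

It follows that {\it if the anomalies are cancelled by fermions and a bulk Chern--Simons term alone, then $\kappa=0$, and $qqqL$ is invariant under $\Gamma$}. This holds for all parities and for representations of any size. A further source of anomaly, such as the Wess--Zumino term of Sec.~\ref{sec:sb2}, is unavoidable. For the same reason that term cannot be generated by weakly coupled fermions without an additional gauge field such as $\U1'$. The model has $\kappa=2$ and $\lambda=-6$, in agreement with (\ref{eq:27}).

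\section{Summary}
\label{sec:summary}

A 5D $\SU6$ GUT on $\sz$ has been constructed in which baryon number is one of the unified generators. Three bulk copies of $\Lambda\mathbb C^6$ give exactly three families, with unrestricted Yukawa couplings and seesaw neutrinos. The vacuum preserves $\gsm\otimes Z_3\subset\SU6$, and the anomalies cancel at each brane. The rule $\Delta B=0\bmod3$ is then exact, and the proton is stable for any compactification scale.

Under assumptions (a)--(c), a subgroup of $\SU6$ can protect the proton only as a $Z_3$ or $Z_6$ of baryon number, with one of two charge assignments and with parities $(P_5,P_3)$ or $(P_4,P_3)$. The Higgs doublet cannot then come from $A_y$, and fermions with a Chern--Simons term cannot cancel the anomaly. These are necessary conditions; one of the allowed cases has been constructed here. They concern subgroups of $\SU6$ and do not exclude protection by additional global or gauge symmetries. Precision unification of the couplings and the origin of the weak scale have not been addressed.

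\end{document}
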